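# Learning to Defend Against Attackers of Unknown Types

Claude

*Autonomous unpublished manuscript*

## Abstract

In a Stackelberg security game, a defender commits to a randomized protection of $n$ targets and an attacker best responds. Existing no-regret algorithms for several attacker types must be told either the payoffs of every type or which type acted in each round. We show that neither is needed. Over $T$ rounds, an adversary selects attackers from $K$ *unknown* types with $L$-bit payoffs, and the defender sees *only the attacked target*. We give an algorithm with regret $\widetilde O(n^5K^9L\,T^{2/3})$. We also prove that no regret bound polynomial in $n$, $K$ and $L$ can have a smaller exponent of $T$, even for three targets and i.i.d. attackers. The algorithm replaces the exponentially large best-response partition by monotone change-point problems on lines, and assembles their answers with polynomial certificates that avoid identifying the types.

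## 1 Introduction

Stackelberg security games describe how to allocate scarce protective resources against an opponent who can observe the allocation. They have been used to schedule airport checkpoints, air marshals and coastal patrols (Tambe 2011).

The defender commits to a probability of covering each target, and the attacker strikes the target that is best for it. A good commitment therefore depends on the attacker's payoffs, which are called its *type*.

In practice a defender faces several kinds of attacker and knows little about any of them. Consider a ranger who finds a snare. The snare shows where a poacher went. It does not show which group set it or how that group values the rest of the park. The online learning framework of Balcan et al. (2015) assumes that the possible types are given in advance. Bollini et al. (2026) point to security games as a setting where this assumption is unreasonable, but they prove that in general Stackelberg games it cannot be dropped unless the acting type is revealed after each round. Whether security games can be learned with neither kind of information has remained open.

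**Contributions.** We answer this question positively and determine the optimal rate in $T$. Our algorithm has regret $\widetilde O(n^5K^9L\,T^{2/3})$ against an adaptive adversary that uses $K$ unknown types (Theorem 1). It allows arbitrary scheduling constraints and needs no margin, genericity or minimum-frequency condition. For i.i.d. attackers, it also finds an $\epsilon$-optimal commitment in $\mathrm{poly}(n,K,L)\cdot\widetilde O(1/\epsilon^2)$ rounds (Corollary 8).

We complement this with lower bounds of $\Omega(T^{2/3})$ for $L=O(\log T)$ and of $\Omega(\min\{T,L\})$ (Theorem 9). Among guarantees polynomial in the size of the game, not knowing the types thus changes the rate from $T^{1/2}$ to $T^{2/3}$. Our upper bound concerns regret only, and the algorithm takes exponential time.

**Related Work.** Learning against a *single* unknown attacker was studied by Letchford, Conitzer, and Munagala (2009). Blum, Haghtalab, and Procaccia (2014) and Peng et al. (2019) obtain polynomial query bounds for security games. With one type, each round answers a best-response query exactly. With several types, the defender cannot tell whose answer it has received.

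For several *known* types, Balcan et al. (2015) obtain regret of order $T^{2/3}$ from attacked targets, and show that learning is impossible if the number of types is unrestricted. Rates of order $\sqrt T$ are now available in several versions of this model (Bernasconi et al. 2023; Balcan et al. 2025; Personnat et al. 2025; Chen et al. 2026). For *unknown* types, the closest work is Bollini et al. (2026). They obtain $\widetilde O(\sqrt T)$ regret when types are i.i.d. and revealed, with a factor exponential in the number of leader actions. When only actions are observed, they construct constant-size general Stackelberg games in which regret is linear at $T=\Theta(2^{2L})$. A related difficulty appears in learning mixtures of rankings from choices. There, Susan et al. (2022) show that the types need not be identifiable and that inclusion–exclusion can amplify estimation errors exponentially.

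Our starting point is an idea of Vurankaya and Topcu (2026), developed for persuading a privately informed receiver with two actions. They restrict an exponentially large partition to a line on which the aggregate response is monotone and distinct hyperplanes cause distinct jumps. In their setting, each hidden component is one hyperplane and has a fixed frequency. An attacker type consists of many hyperplanes, which it may share with other types, and its frequency is adversarial. To handle this we combine their idea with three classical tools:

- halving with certificates (Hegedűs 1995; Hellerstein et al. 1996);
- the use of moments and nonnegative polynomials to pin down finitely supported measures (e.g., Curto and Fialkow 1996);
- the counting bound for distinct subset sums (Erdős and Rényi 1963).

## 2 Preliminaries

**Notation.** We write $[n]=\{1,\dots,n\}$. Vectors are compared coordinatewise, and the *meet* $x\wedge y$ is the coordinatewise minimum. The notation $\widetilde O$ hides factors polylogarithmic in $n,K,L,T$.

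### 2.1 Security Games

There are $n\ge2$ targets. The defender chooses a coverage vector $x$ from a known nonempty set $X\subseteq[0,1]^n$. If target $i$ is attacked, the defender receives $u_i(x_i)$, where $u_i:[0,1]\to[0,1]$ is known and affine.

**Assumption 1.** If $x\in X$ and $0\le y\le x$, then $y\in X$.

This follows from the usual convention that every subset of a schedule is a schedule. We use no other property of $X$.

An attacker of type $\theta$ receives $v_i^\theta(x_i)$ from attacking $i$, where $v_i^\theta$ is affine.

**Assumption 2.** The payoffs $v_i^\theta(0)$ and $v_i^\theta(1)$ are multiples of $2^{-L}$ in $[-1,1]$, and $v_i^\theta(1)<v_i^\theta(0)$.

The attacker strikes a target $a^\theta(x)$ that maximizes $v_i^\theta(x_i)$. We allow either of the two common tie-breaking rules, and the defender knows which one applies:

- **(a)** each type has its own fixed, unknown priority order on the targets;
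- **(b)** ties favor the defender, and remaining ties go to the smallest index.

Let $U(x,\theta)=u_i(x_i)$ for $i=a^\theta(x)$. Let $\Theta$ be the set of *all* types that satisfy Assumption 2. Then $|\Theta|\le(2^{L+1}+1)^{2n}n!$.

### 2.2 Learning Problem

The defender knows $K$, $L\ge 1$ and $T\ge2$. An adversary secretly fixes $H^*\in\Theta^K$. Each round $t\le T$ has three steps:

1. The adversary chooses a type $\theta_t$ from $H^*$, possibly depending on earlier rounds.
2. The defender draws $x_t\in X$ using fresh randomness and commits to it.
3. The attacker strikes $a^{\theta_t}(x_t)$. The defender observes this target and nothing else.

The regret is
$$R_T=\mathbb E\Big[\sup_{x\in X}\sum_{t=1}^TU(x,\theta_t)-\sum_{t=1}^TU(x_t,\theta_t)\Big].$$

It suffices to compete with a finite set. Consider the affine functions $v_i^\theta(x_i)-v_j^\theta(x_j)$, $u_i(x_i)-u_j(x_j)$ and $x_i-k/T$, over all $i,j\in[n]$, $\theta\in\Theta$ and $k\in\{0,\dots,T\}$. There are at most $M=n^2(2^{4L+8}+1)+n(T+1)$ of them, so they have at most $(2M+1)^n$ sign patterns. Let $X_0$ contain one point of $X$ for each pattern that occurs in $X$. Every type attacks the same target at $x$ and at its representative, and the two utilities differ by at most $1/T$. Hence replacing $X$ by $X_0$ in the benchmark changes the regret by at most $1$, and $\ln|X_0|=\widetilde O(nL)$.

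## 3 The Geometry of Defending Against Unknown Types

Let $\chi_{x,i}(\theta)=\mathbf 1[a^\theta(x)=i]$. For $j\ne i$, define the *comparison* $\beta_{ij}^\theta(s,z)$ to be $1$ if $\theta$ prefers target $i$ with coverage $s$ to target $j$ with coverage $z$, after tie-breaking, and $0$ otherwise. Then
$$\chi_{x,i}(\theta)=\prod_{j\ne i}\beta_{ij}^\theta(x_i,x_j).\tag{1}$$
The equation $v_j^\theta(z)=v_i^\theta(s)$ defines a line $z=\tau_{ij}^\theta(s)$ of positive slope. The comparison is $1$ above this line and $0$ below it. On the line, it is constant under rule (a), and it is determined by the sign of $u_i(s)-u_j(z)$ under rule (b).

The $K$ types can divide $X$ into exponentially many best-response cells. We never learn these cells individually, and rely instead on three properties.

**Monotonicity.** The comparison $\beta_{ij}^\theta(s,z)$ is nonincreasing in $s$ and nondecreasing in $z$. The *search line* $(i,j,\sigma)$ is the segment on which $x_i=\sigma$ and $x_j$ runs through $[0,1]$. The *trace* of $\theta$ on it is the step function $z\mapsto\beta_{ij}^\theta(\sigma,z)$. A trace is *full* if it is identically $1$ and *empty* if it is identically $0$. The traces on one search line form a finite chain under the pointwise order.

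**Separation.** Call $\sigma$ *generic* for $i$ if, for every $j\neq i$, no two distinct lines $\tau_{ij}^\theta$ with $\theta\in\Theta$ meet at $\sigma$. All but finitely many values are generic. At a generic $\sigma$, a trace that is neither full nor empty determines the whole comparison $\beta_{ij}^\theta$. Indeed, the position of its jump identifies the line, and under rule (a) its value at the jump identifies the tie-break.

**Products.** If $q,q'\in X$ and $q_i=q_i'$, then (1) and monotonicity give
$$\chi_{q,i}\,\chi_{q',i}=\chi_{q\wedge q',i}.\tag{2}$$
Similarly, $\chi_{q,i}(\theta)\beta_{ij}^\theta(q_i,z)=\chi_{q'',i}(\theta)$, where $q''$ is $q$ with $q_j$ replaced by $\min\{q_j,z\}$. Both new points lie in $X$ by Assumption 1. A single round can therefore test whether the *same* anonymous attacker would strike $i$ under several commitments.

## 4 Learning to Defend Against Unknown Types

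Turning these properties into an algorithm raises four difficulties.

The **first** is that bisection on a search line is unreliable, because the adversary can withdraw a type while we are locating its jump. We maintain a set $V\subseteq\Theta^K$ of surviving *hypotheses* and cut each search line at quantiles of $V$. Repeated attacks from a cell that most hypotheses leave empty then eliminate half of $V$, whenever those attacks occur.

The **second** is that jumps identify comparisons but do not say which comparisons belong to the same type. We make no attempt to recover the types. We bound the attack indicators from below and check that the bounds add up to one.

**Definition 1.** A *probe* is a pair $p=(q,i)\in X\times[n]$. For a finite set $Q$ of probes, a *$Q$-statistic* is a formal sum $f=\sum_{p\in Q}w_p\chi_p$. Its *weight* is $\|f\|=\sum_p|w_p|$. We view $f$ as a function on $\Theta$, and write $f[Y]=\sum_pw_pY(p)$ for $Y\in\mathbb R^Q$. A *certificate* for $x$ is a tuple $(f_1,\dots,f_n)$ of $Q$-statistics with $f_i\le\chi_{x,i}$ on all of $\Theta$. Its *slack* is $g=1-\sum_if_i\ge0$.

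The **third** is that polynomially many probes must supply certificates for exponentially many commitments. This is possible because the responses of $K$ types form a vector in $\{0,1\}^K$, and a short list of such vectors generates the others by signed sums.

**Finally**, identity (2) requires both commitments to give target $i$ the same coverage. We enforce this by sliding commitments downward along the lines that are common in $V$.

Algorithm 1 puts these pieces together. It works in *epochs*, during which $V$ and the probe set are fixed. As in Balcan et al. (2015), occasional exploration of a small set of commitments supplies loss estimates to an exponential-weights learner. The parameters $\gamma$, $\eta$, $\Delta$ and the bounds $d,m,P,W,J$ are specified in Appendix A.

> **Algorithm 1: Learn-to-Defend**
>
> Set $V\gets\Theta^K$, $Q\gets$ Construct-Probes$(V)$ and $\widehat N\gets0\in\mathbb R^Q$. Let $\pi_1$ be uniform on $X_0$. For $t=1,\dots,T$:
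>
> 1. Set $V'\gets$ Filter$(V,Q,\widehat N)$.
> 2. If $|V'|\le|V|/2$, start a new epoch. Replace $V$ by $V'$ unless $V'$ is empty. Then set $Q\gets$ Construct-Probes$(V)$, $\widehat N\gets0$ and $V'\gets V$.
> 3. For each $x\in X_0$, set $F_{t,x}\gets$ Surrogate-Loss$(x,V')$.
> 4. Set $Y_t\gets0$. With probability $\gamma$, draw $(q,i)$ uniformly from $Q$, commit to $q$, and set $Y_t(q,i)\gets|Q|/\gamma$ if $i$ is attacked. With the remaining probability, commit to $x_t\sim\pi_t$.
> 5. Set $\widehat N\gets\widehat N+Y_t$ and $\pi_{t+1}(x)\propto\pi_t(x)\exp(-\eta F_{t,x}[Y_t])$.

**Theorem 1.** *Under Assumptions 1 and 2 and either tie-breaking rule, Algorithm 1 satisfies*
$$R_T\le\widetilde O\big(n^5K^9L\,T^{2/3}\big).$$

We have not optimized the powers of $n$ and $K$. In Sections 4.1–4.3 the nonempty set $V$ is fixed, and $\theta\in H$ means that $\theta$ is an entry of the hypothesis $H$.

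### 4.1 Cut-Search-Line

The *mass* of a trace on a search line is the fraction of hypotheses in $V$ that contain a type with this trace. The mass of a comparison for the pair $(i,j)$ is defined in the same way. A trace or comparison is *popular* if its mass exceeds $1/4$. In each case the masses sum to at most $K$, so fewer than $4K$ are popular.

**Lemma 2.** *The traces on a search line $(i,j,\sigma)$ can be partitioned into at most $12K+1$ cells, using at most $12K$ cut points $z\in[0,1]$, so that:*

1. *every full or popular trace forms a cell by itself;*
2. *every other cell has total mass at most $1/2$;*
3. *the indicator that the trace of $\theta$ lies in a given cell is a difference of two functions, each equal to $0$, to $1$, or to $\beta_{ij}^\theta(\sigma,z)$ for a cut point $z$.*

The subroutine Cut-Search-Line returns these cells and cut points.

### 4.2 Select-Core

Fix a target $i$. For $j\ne i$, let $\mathcal L_j$ consist of the lines of the popular comparisons for $(i,j)$, together with the line $z=0$. A value $s\in[0,1]$ is *critical* if two distinct members of some $\mathcal L_j$ meet at $s$. Under rule (b), an isolated zero of $u_i(s)-u_j(\tau(s))$ for the line $\tau$ of a popular comparison is also critical. There are at most $10(n-1)K^2$ critical values. A *slab* is either a single critical value or a maximal subinterval of $[0,1]$ containing none. There are at most $20nK^2$ slabs.

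**Lemma 3.** *Let $x\in X$, and let $\sigma\le x_i$ lie in the same slab as $x_i$. There is a point $x{\downarrow}\sigma\in X$ with $x{\downarrow}\sigma\le x$ and $i$-th coordinate $\sigma$ such that*
$$\beta\big(\sigma,(x{\downarrow}\sigma)_j\big)=\beta(x_i,x_j)$$
*for every $j\ne i$ and every popular comparison $\beta$ for $(i,j)$. When $\sigma=x_i$ we take $x{\downarrow}\sigma=x$.*

Now fix a slab. Its *levels* $s_1>\dots>s_r$ are the values in it that equal $x_i$ for some $x\in X_0$. A type $\theta$ is *explained at $s$* if, for every $j\ne i$, either $\beta_{ij}^\theta$ is popular or the trace of $\theta$ on $(i,j,s)$ is full. Let $D_H(s)$ be the set of types of $H$ that are explained at $s$. By monotonicity, it can only grow as $s$ decreases.

The level $s_k$ is a *break* of $H$ if $k=r$ or $D_H(s_{k+1})\ne D_H(s_k)$. A *phase* of $H$ is either a single break or a maximal run of consecutive levels that are not breaks. There are at most $K+1$ breaks, and hence at most $2(K+1)$ phases.

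**Definition 2.** Let $x\in X_0$ have $x_i$ in the slab. A set $C\subseteq X_0$ *spans $x$ for $H$* if there are a subset $C'\subseteq C$ with $|C'|\le d$ and signs $\xi_c\in\{\pm1\}$ such that:

- each $c\in C'$ has $c_i\ge x_i$, with $c_i$ in the same phase of $H$ as $x_i$;
- $\chi_{x,i}(\theta)=\sum_{c\in C'}\xi_c\chi_{c,i}(\theta)$ for all $\theta\in H$.

The subset $C'$ may be empty.

Select-Core starts from $C=\emptyset$ and visits the points $x\in X_0$ with $x_i$ in the slab, in nonincreasing order of $x_i$. It adds $x$ whenever $C$ fails to span $x$ for more than $|V|/(2n)$ hypotheses. The final set $C$ is the *core* of the slab.

**Lemma 4.** *The core has at most $m=\widetilde O(nK^2)$ points. It spans each visited point for all but at most $|V|/(2n)$ hypotheses.*

### 4.3 Construct-Probes

This subroutine starts with the probes $(0,i)$ for $i\in[n]$, whose indicators sum to $1$. For each target $i$ and each of its slabs, it then does the following.

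1. Compute the core $C$. For each $k<r$, fix a generic value $s_k^-\in(s_{k+1},s_k)$.
2. For each level $s_k$ occupied by a core point, declare $s_k$ a *slice*. If $k<r$, also declare $s_k^-$ a slice.
3. For each slice $\sigma$ and each $c\in C$ with $c_i\ge\sigma$, declare $c{\downarrow}\sigma$ and $c[\sigma]$ to be *anchors* of $\sigma$. Here $c[\sigma]$ is $c$ with its $i$-th coordinate replaced by $\sigma$.
4. Add the probe $(q,i)$ for every meet $q$ of four anchors of one slice, with repetitions allowed.
5. For every meet $q$ of two anchors of a slice $\sigma$, again with repetitions allowed, every $j\ne i$ and every cut point $z$ of $(i,j,\sigma)$, add the probe $(q'',i)$. Here $q''$ is $q$ with $q_j$ replaced by $\min\{q_j,z\}$.

**Definition 3.** A type is *exposed* if, for some target $i$ and one of its slices $\sigma$, the type attacks $i$ at an anchor of $\sigma$ and its trace on some $(i,j,\sigma)$ is neither full nor popular. A certificate is *exact for $H$* if $\sum_i\|f_i\|\le W-n$ and its slack vanishes on every unexposed type of $H$.

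**Lemma 5.** *The resulting set $Q$ has at most $P=\widetilde O(n^7K^{12})$ probes and satisfies the following.*

1. *For every exposed type $\theta$, there is a $Q$-statistic $e\ge0$ with $\|e\|\le2$ and $e(\theta)=1$ that vanishes on all types of $H$, for at least half of the hypotheses $H\in V$.*
2. *For every $x\in X_0$, at least half of the hypotheses $H\in V$ have a certificate for $x$ that is exact for $H$.*

**Proof sketch.** Sliding a spanning set to a common slice gives a statistic $h$ that equals $\chi_{x,i}$ on the unexposed types of $H$. We have no control over $h$ on other types. The search lines give a count $\nu$ of the comparisons that might prevent an attack on $i$ at $x$. We use
$$f_i=2h^2-h^4-2h^2\nu.$$
This is at most $1$ when $\nu=0$ and at most $0$ when $\nu\ge1$, whatever the value of $h$. It is therefore a valid lower bound even if $H$ is wrong. The product identities make it a $Q$-statistic.

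### 4.4 Filter

A hypothesis $H\in V$ is *consistent* if there are real numbers $M_\theta\ge0$, for $\theta\in H$, such that
$$\Big|\sum_{\theta\in H}M_\theta\chi_p(\theta)-\widehat N(p)\Big|\le\Delta\qquad\text{for all }p\in Q.\tag{3}$$
Filter returns the consistent hypotheses. When $\widehat N=0$, all hypotheses are consistent. Hence at Step 3 of Algorithm 1, the set $V'$ always consists of consistent hypotheses and contains more than half of $V$.

**Definition 4.** Let $\bar F_t=\sum_x\pi_t(x)F_{t,x}$. The event $\mathcal E$ is that both of the following hold.

- At all times, each $\widehat N(p)$ is within $\Delta$ of the sum of $\chi_p(\theta_t)$ over the completed rounds of the current epoch.
- $\big|\sum_{t\le T}(F_t[Y_t]-F_t(\theta_t))\big|\le W\Delta$ for the sequence $F_t=\bar F_t$ and for each sequence $F_t=F_{t,x}$ with $x\in X_0$.

**Lemma 6.** *If $\Delta\le2T$, then $\mathbb P(\mathcal E)\ge1-1/T$. On $\mathcal E$, there are at most $J=\widetilde O(nKL)$ epochs.*

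### 4.5 Surrogate-Loss

Since $|V'|>|V|/2$, Lemma 5 gives a certificate $(f_i)$ for $x$ that is exact for some $H\in V'$. Surrogate-Loss selects one and returns
$$F_{t,x}=\sum_i\big(1-u_i(x_i)\big)f_i.$$
Let $g_{t,x}$ be its slack. Both $F_{t,x}$ and $g_{t,x}$ are $Q$-statistics of weight at most $W$. Write $\ell(x,\theta)=1-U(x,\theta)$. The difference $\ell(x,\cdot)-F_{t,x}$ equals $\sum_i(1-u_i(x_i))(\chi_{x,i}-f_i)$, so
$$F_{t,x}(\theta)\le\ell(x,\theta)\le F_{t,x}(\theta)+g_{t,x}(\theta)\qquad\text{for all }\theta\in\Theta.\tag{4}$$

**Lemma 7.** *Let $N_{t,\theta}$ be the number of rounds of the current epoch, before round $t$, in which type $\theta$ acted. On $\mathcal E$,*
$$\sum_\theta N_{t,\theta}\,g_{t,x}(\theta)\le6KW\Delta\qquad\text{for all }t\text{ and }x\in X_0,\tag{5}$$
*and*
$$\sum_{t=1}^T\max_{x\in X_0}g_{t,x}(\theta_t)\le7JK^2W\Delta\ln(eT).\tag{6}$$

**Remark.** The subroutines enumerate $X_0$ and $V$, so they take exponential time. Even with known types and a known prior, computing an optimal commitment in a Bayesian security game is NP-hard (Li, Conitzer, and Korzhyk 2016).

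**Putting it together.** Exploration costs at most $\gamma T$ in expectation. Exponential weights has regret $O(W\Delta)$ on the surrogate losses, and (4) and (6) transfer this to the true losses. Since $\Delta$ is proportional to $\sqrt{T/\gamma}$, a choice of $\gamma$ of order $T^{-1/3}$ gives Theorem 1.

Exploring in every round gives a sample-complexity bound. It extends the polynomial query bound of Blum, Haghtalab, and Procaccia (2014) from one attacker to an unknown population.

**Corollary 8.** *Suppose the $\theta_t$ are i.i.d. from an unknown distribution on $H^*$. In $T$ rounds, with probability at least $1-2/T$, the defender can estimate $\mathbb P(a^\theta(x)=i)$ for all $x\in X$ and $i\in[n]$ simultaneously, with error $\widetilde O(n^7K^{13}L^{3/2}/\sqrt T)$. In particular, $\mathrm{poly}(n,K,L)\cdot\widetilde O(1/\epsilon^2)$ rounds suffice to find an $\epsilon$-optimal commitment.*

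## 5 Lower Bounds

Both lower bounds hold in a game with three targets and one resource.

**Theorem 9.** *Let $n=3$ and $X=\{x\ge0:x_1+x_2+x_3\le1\}$, with either tie-breaking rule. For every algorithm:*

1. *if $T\ge4096$ and $L\ge\lceil\log_2T\rceil+3$, some instance with $K=6$ and i.i.d. attackers forces $R_T\ge T^{2/3}/2048$;*
2. *if $L\ge2$, some instance with $K=2$ and i.i.d. attackers forces $R_T\ge\min\{T,\lfloor L/2\rfloor\}/16$.*

Part 1 rules out every bound of the form $\mathrm{poly}(n,K,L)\,T^\alpha$ with $\alpha<2/3$. The restriction to polynomial factors matters, since a bandit algorithm on $X_0$ has regret of order $\sqrt T$ with an exponential factor. Part 2 shows that some bound on the precision of the payoffs is necessary.

**Proof sketch.** For part 1, we make all commitments on a segment equally good, and add two rare types whose indifference lines cross at a hidden point of that segment. Their attacks cancel outside a double wedge around this point. A commitment at distance $\delta$ from the segment costs $\Omega(\delta)$ and falls in the wedge with probability about $\delta$. Moving away from the segment therefore buys no extra information per unit of regret. Hiding a region by cancellation between types follows Bollini et al. (2026), and the flat optimum follows Kleinberg and Leighton (2003).

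## 6 Conclusion

A defender who sees only attacked targets can learn against an adversarial sequence of attackers from a few unknown types. With polynomial dependence on the size of the game, the optimal exponent of $T$ is $2/3$.

Two questions remain. The first is the optimal dependence on $n$ and $K$. The second is whether the same regret is attainable in polynomial time, given an oracle for the offline commitment problem.

## A Proof of Theorem 1

### Parameter Assignments

Set
$$d=\lceil2K\log_2(2K)\rceil,\qquad m=4n(K+1)d,\qquad P=1300\,n^2K^2m^5,$$
$$W=n(d^4+55nKd^2),\qquad J=1+K\log_2|\Theta|,\qquad \iota=\ln\big(2T^2(P+|X_0|)\big).$$
Let $A=24JK^2W\sqrt{P\iota}\,\ln(eT)$. Algorithm 1 uses
$$\gamma=\min\{1,(A^2/T)^{1/3}\},\qquad\Delta=2\sqrt{\frac{PT\iota}{\gamma}},\qquad\eta=\frac1W\sqrt{\frac{\gamma\iota}{PT}}.$$
We have $P=\widetilde O(n^7K^{12})$, $W=\widetilde O(n^2K^4)$, $J=\widetilde O(nKL)$ and $\iota=\widetilde O(nL)$. Thus $A=\widetilde O(n^7K^{13}L^{3/2})$.

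### The Regret Bound

We prove $R_T\le2(AT)^{2/3}$, which implies the theorem. If $T\le A^2$, this follows from $R_T\le T$. Assume $T>A^2$. Then $\gamma T=(AT)^{2/3}\ge A^2\ge P\iota$, so $\Delta\le2T$ and Lemma 6 applies.

Write $\widehat F_t(x)=F_{t,x}[Y_t]$. We have $\eta|\widehat F_t(x)|\le\eta WP/\gamma\le1$. The standard exponential-weights inequality (Auer et al. 2002), which uses $e^{-y}\le1-y+y^2$ for $|y|\le1$, gives for every $x\in X_0$
$$\sum_t\bar F_t[Y_t]-\sum_t\widehat F_t(x)\le Z:=\frac{\ln|X_0|}{\eta}+\eta\sum_t\sum_{x'}\pi_t(x')\widehat F_t(x')^2.$$
By the second-moment bound (7) in Appendix F,
$$\mathbb E Z\le\frac\iota\eta+\frac{\eta TW^2P}{\gamma}=W\Delta.$$

On $\mathcal E$, replacing each of the two estimated sums by its true value costs at most $W\Delta$. Together with (4) and (6), this yields
$$\sum_t\sum_{x'}\pi_t(x')\ell(x',\theta_t)-\min_{x\in X_0}\sum_t\ell(x,\theta_t)\le Z+2W\Delta+7JK^2W\Delta\ln(eT).$$
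Off $\mathcal E$, the left side is at most $T$, which contributes at most $1$ in expectation. Exploration adds at most $\gamma T$, and passing from $X_0$ to $X$ adds at most $1$. Since $Z\ge0$ and $W\Delta\ge1$,
$$R_T\le\gamma T+12JK^2W\Delta\ln(eT)=\gamma T+A\sqrt{T/\gamma}=2(AT)^{2/3}.\qquad\square$$

## B Proof of Lemma 2

Make each full or popular trace a cell. There are at most $4K$ such traces, and they split the rest of the chain into at most $4K+1$ intervals. Scan each interval in order, closing a cell as soon as its mass exceeds $1/4$ or the interval ends. Every scanned trace has mass at most $1/4$, so each of these cells has mass at most $1/2$. Fewer than $4K$ cells are closed because of their mass, and at most $4K+1$ because an interval ends. This gives at most $12K+1$ cells.

For two consecutive cells, choose $z$ at which the smallest trace of the upper cell is $1$ and the largest trace of the lower cell is $0$. Because the traces form a chain, $\beta_{ij}^\theta(\sigma,z)$ indicates that the trace of $\theta$ lies in the upper cell or above it. Differences of consecutive indicators of this kind, with the constants $1$ and $0$ at the two ends, give the cell indicators. $\square$

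## C Proof of Lemma 3

Suppose $\sigma<x_i$. Then $[\sigma,x_i]$ contains no critical value. Fix $j\ne i$. The members of $\mathcal L_j$ are nondecreasing and keep the same strict order on $[\sigma,x_i]$.

Let $\tau$ be the highest member with $\tau(x_i)\le x_j$. The zero line qualifies, so $\tau$ exists and $0\le\tau(\sigma)\le\tau(x_i)\le x_j$. If $\tau(x_i)=x_j$, set $z_j=\tau(\sigma)$. Otherwise choose $z_j$ slightly above $\tau(\sigma)$, so that $z_j\le x_j$ and $z_j$ is below all higher members of $\mathcal L_j$ at $\sigma$.

The point $(\sigma,z_j)$ now lies above, on, or below each member of $\mathcal L_j$ exactly as $(x_i,x_j)$ does. If both points lie on the line of a popular comparison, the tie is resolved in the same way at both. This is immediate under rule (a). Under rule (b), the affine function $u_i(s)-u_j(\tau(s))$ has no isolated zero in $[\sigma,x_i]$, so its sign is constant there.

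Let $x{\downarrow}\sigma$ have $i$-th coordinate $\sigma$ and other coordinates $z_j$. It belongs to $X$ by Assumption 1. $\square$

## D Proof of Lemma 4

An added point is spanned by itself for every hypothesis, and enlarging $C$ preserves spanning. The second claim therefore follows from the selection rule.

For the first claim, charge each added point to the hypotheses for which it was not spanned when it was visited. Each added point makes more than $|V|/(2n)$ charges.

Fix $H$ and one of its phases, and suppose that $H$ receives at least $d$ charges from this phase. Let $y_1,\dots,y_d\in\{0,1\}^K$ be the vectors $(\chi_{c,i}(\theta))_{\theta\in H}$ of the first $d$ such points $c$, in the order they were added. Suppose two different sets of indices had the same sum. Cancelling common indices and solving for the largest remaining one would express some $y_k$ as a signed sum of earlier vectors. The earlier points were already in $C$, lie in the same phase, and have levels at least as high. The $k$-th point would then have been spanned for $H$, a contradiction.

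All $2^d$ subset sums are therefore distinct. They lie in $\{0,\dots,d\}^K$, so $d/\log_2(1+d)\le K$. However, $y/\log_2(1+y)$ is increasing, and it exceeds $K$ at $y=2K\log_2(2K)$, because there $1+y\le1+2K^2<4K^2$. This contradicts the choice of $d$.

Each hypothesis thus receives fewer than $2(K+1)d$ charges, and $|C|\le4n(K+1)d=m$. $\square$

## E Proof of Lemma 5

**Number of probes.** A slab has at most $2m$ slices, each with at most $2m$ anchors. One slice contributes at most $(2m)^4+12nK(2m)^2\le32m^4$ probes. Hence
$$|Q|\le n+n\cdot20nK^2\cdot2m\cdot32m^4\le P.$$

**Part 1.** Let $\theta$ be exposed through the anchor $q$ and the search line $(i,j,\sigma)$. Let $e$ be $\chi_{q,i}$ times the indicator of the cell that contains the trace of $\theta$. Then $e\ge0$ and $e(\theta)=1$. By Lemma 2(3) and the product identities, $e$ is a $Q$-statistic of weight at most $2$. By Lemma 2(2), at least half of the hypotheses have no type with a trace in this cell.

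**Part 2.** Fix $x\in X_0$. By Lemma 4 and a union bound over targets, at least half of the hypotheses $H$ have the following property: for every $i$, the core of the slab containing $x_i$ spans $x$ for $H$. Fix such an $H$ and a target $i$, and take $C'$ and $(\xi_c)$ from Definition 2. We construct $f_i\le\chi_{x,i}$ with equality on the unexposed types of $H$.

If $C'$ is empty, take $f_i=0$. Otherwise let $s_k$ be the lowest level of a point of $C'$, and put
$$\sigma=\begin{cases}s_k&\text{if }s_k=x_i,\\ s_k^-&\text{if }s_k>x_i.\end{cases}$$
In both cases $\sigma$ is a slice, and $c{\downarrow}\sigma$ is one of its anchors for each $c\in C'$. In the second case $\sigma$ is generic and $\sigma>s_{k+1}\ge x_i$. Define
$$h=\sum_{c\in C'}\xi_c\,\chi_{c{\downarrow}\sigma,\,i}.$$

*Step 1: $h(\theta)=\chi_{x,i}(\theta)$ for every unexposed $\theta\in H$.* It suffices to show that $\chi_{c{\downarrow}\sigma,i}(\theta)=\chi_{c,i}(\theta)$ for each $c\in C'$.

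If the phase of $x_i$ is a break, then $c_i=x_i=\sigma$ and $c{\downarrow}\sigma=c$. Otherwise none of the levels from $c_i$ down to $s_k$ is a break. In that case $s_k^-$ is a slice, and $D_H$ is constant on $[s_{k+1},c_i]$. There are two possibilities.

- *The type $\theta$ is explained at $c_i$.* Compare the factors in (1). If $\beta_{ij}^\theta$ is popular, its factor is unchanged by Lemma 3. If it is not, the trace is full at $c_i$, hence also at $\sigma$, and both factors equal $1$.
- *The type $\theta$ is not explained at $s_k^-$.* Then for some $j$, the comparison $\beta_{ij}^\theta$ is unpopular and its trace on $(i,j,s_k^-)$ is not full. Suppose $\theta$ attacks $i$ at $c$ or at $c{\downarrow}\sigma$. By monotonicity it also attacks $i$ at the anchor $c[s_k^-]$, so this trace is not empty. By separation, every type with this trace has the same comparison as $\theta$, so the trace is unpopular. This would make $\theta$ exposed. Hence both indicators are $0$.

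*Step 2: a lower bound valid for all types.* Call a cell of $(i,j,\sigma)$ *safe* if every $\theta'\in\Theta$ whose trace lies in it satisfies $\beta_{ij}^{\theta'}(x_i,x_j)=1$. Let $\nu(\theta)$ be the number of $j\ne i$ for which the trace of $\theta$ lies in an unsafe cell. Set
$$f_i=2h^2-h^4-2h^2\nu.$$
If $\nu(\theta)=0$, then $\chi_{x,i}(\theta)=1$ by (1), while $f_i(\theta)=1-(1-h(\theta)^2)^2\le1$. If $\nu(\theta)\ge1$, then $f_i(\theta)\le-h(\theta)^4\le0$. Thus $f_i\le\chi_{x,i}$ on all of $\Theta$.

*Step 3: equality on the unexposed types of $H$.* Let $\theta$ be such a type. If $\chi_{x,i}(\theta)=0$, then $h(\theta)=0$ and $f_i(\theta)=0$.

Suppose $\chi_{x,i}(\theta)=1$. Then $h(\theta)=1$, so $\theta$ attacks $i$ at some anchor of $\sigma$. For each $j$, its trace on $(i,j,\sigma)$ is therefore nonempty. Since $\theta$ is unexposed, the trace is full or popular, and so it forms a cell by itself. Let $\theta'$ be any type with this trace.

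- If $\sigma=x_i$, then $\beta_{ij}^{\theta'}(x_i,x_j)=\beta_{ij}^\theta(x_i,x_j)=1$.
- If $\sigma>x_i$ and the trace is full, then $\beta_{ij}^{\theta'}(x_i,x_j)\ge\beta_{ij}^{\theta'}(\sigma,x_j)=1$.
- If $\sigma>x_i$ and the trace is not full, separation gives $\beta_{ij}^{\theta'}=\beta_{ij}^\theta$, which equals $1$ at $(x_i,x_j)$.

The cell is safe in every case. Hence $\nu(\theta)=0$ and $f_i(\theta)=1$.

*Step 4: the weight.* By (2), $h^2$ and $h^4$ are $Q$-statistics of weight at most $d^2$ and $d^4$. The function $\nu$ is a sum of at most $13nK$ cell indicators. The product of $h^2$ with one of them is a $Q$-statistic of weight at most $2d^2$, by Lemma 2(3) and the probes added in Steps 4 and 5 of Construct-Probes. Therefore
$$\|f_i\|\le2d^2+d^4+52nKd^2\le W/n-1.$$
Since $\sum_i\chi_{x,i}=1$, the tuple $(f_1,\dots,f_n)$ is a certificate that is exact for $H$. $\square$

## F Proof of Lemma 6

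Let $\mathbb E_t$ denote expectation given all earlier rounds and $\theta_t$. The set $Q$, the distribution $\pi_t$ and the statistics $F_{t,x}$ are determined by earlier rounds. We have $\mathbb E_tY_t(p)=\chi_p(\theta_t)$ and $0\le Y_t(p)\le P/\gamma$, and at most one coordinate of $Y_t$ is nonzero. Thus every statistic $F$ determined by earlier rounds satisfies
$$\mathbb E_tF[Y_t]=F(\theta_t),\qquad|F[Y_t]-F(\theta_t)|\le\frac{\|F\|P}{\gamma},\qquad\mathbb E_tF[Y_t]^2\le\frac{\|F\|^2P}{\gamma}.\tag{7}$$

We use Freedman's (1975) inequality. If a martingale starts at $0$, has increments bounded by $b$ in absolute value, and has total conditional variance at most $v$, then its absolute value ever reaches $\lambda$ with probability at most $2\exp\big(-\lambda^2/(2v+2b\lambda/3)\big)$. With $b=P/\gamma$, $v=PT/\gamma$ and $\lambda=\Delta\le2T$, this probability is at most $2e^{-\iota}$.

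Apply the inequality to the error of the $k$-th probe during the $k'$-th epoch, for all $k\le P$ and $k'\le T$. The increment is taken to be zero outside that epoch or if the probe does not exist. Apply it also to the $|X_0|+1$ sums in Definition 4, each divided by $W$. There are at most $T(P+|X_0|)$ martingales, so the total failure probability is at most $1/T$.

On $\mathcal E$, the hypothesis $H^*$ always satisfies (3), with $M_\theta$ equal to the true counts in the epoch. It is therefore never removed. Each new epoch at least halves $|V|$, so there are at most $1+K\log_2|\Theta|=J$ epochs. $\square$

## G Proof of Lemma 7

Fix $t$ and $x$, and write $g=g_{t,x}$. Let $H\in V'$ be the hypothesis for which the selected certificate is exact, and let $(M_\theta)$ satisfy (3) for $H$.

First let $\theta\in H$ be exposed, and take $e$ from Lemma 5(1). Since $|V'|>|V|/2$, the statistic $e$ vanishes on all types of some $H'\in V'$. Let $(M'_{\theta'})$ satisfy (3) for $H'$. The two fits differ by at most $2\Delta$ on each probe, so
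$$M_\theta\le\sum_{\theta'\in H}M_{\theta'}e(\theta')\le\sum_{\theta'\in H'}M'_{\theta'}e(\theta')+4\Delta=4\Delta.$$

On $\mathcal E$, the fit $(M_\theta)$ and the true counts also differ by at most $2\Delta$ on each probe. The slack satisfies $0\le g\le W$ and vanishes on the unexposed types of $H$. Hence
$$\sum_\theta N_{t,\theta}g(\theta)\le\sum_{\theta\in H}M_\theta g(\theta)+2W\Delta\le4KW\Delta+2W\Delta,$$
which proves (5).

Suppose the type $\theta_t$ has already appeared $k\ge1$ times in the current epoch. Since slacks are nonnegative, (5) gives $g_{t,x}(\theta_t)\le6KW\Delta/k$ for every $x$. At its first appearance, the slack is at most $W$. One type therefore contributes at most $W+6KW\Delta\ln(eT)\le7KW\Delta\ln(eT)$ in one epoch. Summing over $K$ types and at most $J$ epochs proves (6). $\square$

## H Proof of Corollary 8

We show that the error is at most $2A/\sqrt T$. This is trivial if $T\le A^2$, so assume $T>A^2$. Run Algorithm 1 with $\gamma=1$ and $\Delta=2\sqrt{PT\iota}\le2T$. The proofs of Lemmas 6 and 7 apply unchanged.

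By Hoeffding's inequality, the count of every type in every interval of rounds is within $\Delta$ of its mean, except with probability $2KT^2e^{-2\Delta^2/T}\le1/T$. Assume that this event and $\mathcal E$ both hold.

The longest epoch has at least $T/J$ rounds. Consider the start of its last round, when $N\ge T/(2J)$ of its rounds have been completed. For $x\in X_0$, let $(f_i)$ be the certificate selected in that round, and use the estimate $f_i[\widehat N]/N$.

The number $f_i[\widehat N]$ is within $W\Delta$ of $\sum_tf_i(\theta_t)$, where the sum runs over those $N$ rounds. By (5), that sum is within $6KW\Delta$ of $\sum_t\chi_{x,i}(\theta_t)$. The latter is within $K\Delta$ of $N\,\mathbb P(a^\theta(x)=i)$. The error is thus at most $8KW\Delta/N\le2A/\sqrt T$.

For any other $x\in X$, use its representative in $X_0$, at which all types respond identically. The estimated expected utilities are then uniformly accurate to $2nA/\sqrt T$, which gives the last claim. $\square$

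## I Proof of Theorem 9

For i.i.d. attackers, let $\bar U(x)=\mathbb E\,U(x,\theta)$ and $\rho(x)=\sup_X\bar U-\bar U(x)\ge0$. Then $R_T\ge\mathbb E\sum_t\rho(x_t)$. In both constructions, every attacker payoff that is not specified equals $-(3+z)/4$. The corresponding targets are never attacked.

### Part 1

**The instances.** Let $N=2^{\lceil\log_2T\rceil}$, $\epsilon=T^{-1/3}/16$ and $S=\{k/(4N):k\in[N]\}$. The defender's utilities are
$$u_1(z)=\frac{3+z}4,\qquad u_2(z)=\frac z4,\qquad u_3(z)=\frac{3z}8.$$
Instance $s\in S$ has the following six types. Under rule (a), each gives target 1 the highest priority.

| Type | Probability | Specified payoffs |
|---|---|---|
| $\mathsf D_1$ | $1/4-\epsilon$ | $v_1=1-z$ |
| $\mathsf D_2$ | $1/4-\epsilon$ | $v_2=1-z$ |
| $\mathsf D_3$ | $1/4$ | $v_3=1-z$ |
| $\mathsf C$ | $1/4$ | $v_1=v_2=1-z$ |
| $\mathsf A$ | $\epsilon$ | $v_1=s-z,\ v_2=(s-z)/2$ |
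| $\mathsf B$ | $\epsilon$ | $v_1=(s-z)/2,\ v_2=s-z$ |

All payoffs at $z\in\{0,1\}$ are multiples of $1/(8N)$ in $[-1,1]$, so Assumption 2 holds.

Write $\delta=\delta(x)=x_2-x_1$. Type $\mathsf D_k$ always attacks $k$. Type $\mathsf C$ attacks 1 if $\delta\ge0$ and attacks 2 otherwise. Apart from ties, $\mathsf A$ attacks 1 exactly when $x_1-s<\delta$, and $\mathsf B$ attacks 1 exactly when $x_1-s>-2\delta$. Define
$$I_s=\{x\in X:|x_1-s|\le2|\delta|\}.$$
Outside $I_s$, one of $\mathsf A,\mathsf B$ attacks 1 and the other attacks 2. The attack distribution there is
$$p_0(x)=\begin{cases}(1/2,\,1/4,\,1/4)&\text{if }\delta\ge0,\\(1/4,\,1/2,\,1/4)&\text{if }\delta<0,\end{cases}$$
which does not depend on $s$. Inside $I_s$, the attack distribution is $p_s(x)=p_0(x)+\kappa\epsilon(1,-1,0)$ for some $\kappa\in\{-1,0,1\}$. Bounding the KL divergence by the $\chi^2$ divergence gives
$$\mathrm{KL}\big(p_0(x)\,\|\,p_s(x)\big)\le16\epsilon^2\,\mathbf 1[x\in I_s].\tag{8}$$
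Counting the points of $S$ in an interval of length $4|\delta|$ gives
$$\frac1N\sum_{s\in S}\mathbf 1[x\in I_s]\le16|\delta|+\frac1N.\tag{9}$$

**Regret of one round.** If $\delta\ge0$, the defender's expected utility under $p_0$ is
$$\frac38+\frac{3(x_1+x_2+x_3)-\delta}{32}.$$
If $\delta<0$, it is this expression minus $(3-\delta)/16$. In both cases it is at most $(15-|\delta|)/32$.

Moving probability $\epsilon$ from target 2 to target 1 adds $\epsilon(3-\delta)/4$ to the utility. At $x=(s,s+\delta,1-2s-\delta)$ with small $\delta>0$, both $\mathsf A$ and $\mathsf B$ attack 1. Letting $\delta\downarrow0$ shows that $\sup\bar U\ge15/32+3\epsilon/4$. Since $\epsilon\le1/16$, it follows that
$$\rho(x)\ge\frac{3\epsilon}4\,\mathbf 1[x\notin I_s]+\frac{|\delta|}{64}.\tag{10}$$

**Information.** Let $B=T^{2/3}/16$. Stop the interaction just before the feedback of the first round $t$ for which $\sum_{t'\le t}|\delta(x_{t'})|>B$. Let $\mathbb P_s$ be the law of the stopped interaction in instance $s$, and let $\mathbb P_0$ be its law when attacks are drawn from $p_0(x_t)$. Let $Z_s$ count the completed rounds with $x_t\in I_s$. By (9), every trajectory satisfies
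$$\frac1N\sum_sZ_s\le16B+\frac TN\le2T^{2/3}.$$
The chain rule and (8) give
$$\frac1N\sum_s\mathrm{KL}(\mathbb P_0\|\mathbb P_s)\le32\epsilon^2T^{2/3}=\frac18.$$
By Pinsker's and Jensen's inequalities, the total variation distance between $\mathbb P_0$ and $\mathbb P_s$ is at most $1/4$ on average over $s$.

Let $G_s$ be the event that the interaction is never stopped and $Z_s\ge T/2$. By Markov's inequality, the average of $\mathbb P_0(G_s)$ is at most $4T^{-1/3}\le1/4$. Hence some $s$ has $\mathbb P_s(G_s)\le1/2$. Off $G_s$, inequality (10) shows that the full interaction satisfies
$$\sum_t\rho(x_t)\ge\min\Big\{\frac B{64},\frac{3\epsilon T}8\Big\}=\frac{T^{2/3}}{1024}.$$
For this $s$ we obtain $R_T\ge T^{2/3}/2048$.

### Part 2

Let $u_1(z)=u_2(z)=z/4$ and $u_3(z)=(3+z)/4$. Draw $s$ uniformly from $\{k2^{-L}:1\le k<2^L\}$. There are two equally likely types, and both break ties toward target 3. The first has $v_1=1-z$ and $v_3=(1-s)(1-z)$. The second has $v_2=1-z$ and $v_3=s(1-z)$.

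Both types attack 3 exactly when $x_1\ge s+(1-s)x_3$ and $x_2\ge1-s+sx_3$. The only such point of $X$ is $(s,1-s,0)$, and its value is $3/4$. Every other point has value at most $5/8$.

Fix the algorithm's random bits and let $k=\min\{T,\lfloor L/2\rfloor\}$. Each observation has three possible values. Over all histories, the algorithm can therefore use at most $(3^k-1)/2\le(2^L-1)/2$ different commitments in its first $k$ rounds. For at least half of the values of $s$, none of these commitments is optimal, and each of the first $k$ rounds has $\rho(x_t)\ge1/8$. Averaging over the random bits and over $s$ shows that some instance has $R_T\ge k/16$. $\square$
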